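# Circular structures in the $J_1-J_2-J_3$ Heisenberg model: an exact modulation law and an unbroken transformation from antiferro to ferro

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frustrated magnets can spread their scattering intensity over a ring in momentum space. Approximate theories of the square-lattice $J_1-J_2-J_3$ Heisenberg model describe such rings as dispersionless. We treat this model rigorously, for every spin from $S=1/2$ to the classical limit, at temperatures above a fixed multiple of $S(S+1)\max|J_n|$. On the whole globe of exchanges, every maximum of the structure factor lies on a mirror line of the Brillouin zone, so no circular structure is exactly dispersionless. The least possible modulation along a ring is the sum of a quantum term $\propto T^{-4}$ and a classical term $\propto T^{-6}$. We find both coefficients and the line of exchanges on which the minimum is attained. Along this line the antiferromagnetic ring turns into the ferromagnetic one with no stripe region in between. Exponentially decaying exchanges of relative size $T^{-3}$ make the entire family exactly dispersionless.

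## 1. Introduction

Competing exchanges can leave a magnet with a continuous set of equally favourable helices. The resulting state, a spiral spin liquid, is recognized by a ring or surface of strong diffuse scattering [1,2]. Such rings have been observed in layered compounds, including FeCl$_3$ and AgCrSe$_2$ [3,4].

On the square lattice the simplest model with a ring has three exchanges. Its classical helices are degenerate for $J_2=2J_3$ [5], and simulations find a ring liquid there [6,7]. For $S=1/2$, ring-like correlations appear in functional renormalization group calculations [8,9].

Valiulin, Mikheyenkov, Chtchelkatchev and Barabanov [10] surveyed the spin-1/2 model with a spherically symmetric decoupling of the Green's function equations (reviewed in [11]). They reported dispersionless circular structures of antiferromagnetic (AFM) and ferromagnetic (FM) type, connected through a stripe region. The error of the decoupling is not controlled.

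Two later results bear on the degeneracy of these rings. An approximate theory of a classical triangular model gives an uneven intensity along the ring [12]. Schneider and Sbierski [13] showed that the static susceptibility keeps a renormalized mean-field form through third order in $J/T$. They computed the first deviation, which is of fourth order, and noted that it starts at sixth order for classical spins. It has remained open whether adjusting the exchanges can make a ring exactly degenerate, and if not, how flat it can be made.

We answer both questions in the high-temperature region, with estimates uniform in $S$. Theorem 1 excludes exact circular structures for all $(J_1,J_2,J_3)$. Theorem 2 gives the least modulation and follows the optimal ring from AFM to FM. Theorem 3 constructs Heisenberg models in which the same rings are exactly degenerate. The low temperature used in [10] is outside the range of our proofs.

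## 2. Multi-exchange Heisenberg system: from degenerate helices to modulated rings

### 2.1. Model Hamiltonian

Consider spins $S$ on the square lattice with

$$
H=\sum_{\{i,j\}}J_{i-j}\,\mathbf S_i\cdot\mathbf S_j ,\tag{1}
$$

where $J_{\mathbf r}=J_1,J_2,J_3$ on the shells of $(1,0)$, $(1,1)$, $(2,0)$ and is zero otherwise. Set

$$
X=\tfrac13S(S+1),\qquad \hbar=X^{-1/2},\qquad \mathbf n_i=\hbar\mathbf S_i,\qquad k_{\mathbf r}=XJ_{\mathbf r}/T .
$$

Then $\mathbf n_i^2=3$, $[n^a,n^b]=i\hbar\epsilon^{abc}n^c$ and $H/T=\sum k_{i-j}\mathbf n_i\cdot\mathbf n_j$. Spin 1/2 has $\hbar=2$, and the classical model has $\hbar=0$. The structure factor $c_{\mathbf q}$ and the static susceptibility $\chi_{\mathbf q}$ are normalized as

$$
C=\frac{c_{\mathbf q}}X=\sum_{\mathbf r}e^{i\mathbf{qr}}\langle n^z_0n^z_{\mathbf r}\rangle,\qquad
G=\frac{T\chi_{\mathbf q}}X=\sum_{\mathbf r}e^{i\mathbf{qr}}\int_0^1\!d\tau\,\langle n^z_0(\tau)n^z_{\mathbf r}\rangle .
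$$

The small parameters are

$$
\kappa=\max_n|k_n|>0,\qquad \eta=\hbar^2\kappa^2+\kappa^3 .
$$

Constants in $O(\cdot)$ do not depend on $S$, $T$ or the exchanges.

We use the coordinates

$$
x=\cos q_x,\qquad y=\cos q_y,\qquad s=x+y,\qquad p=(x-y)^2 .
$$

The Brillouin zone maps onto the region $|s|\le2$, $0\le p\le(2-|s|)^2$. The lower boundary corresponds to the diagonals, and the upper one to the axes ($s>0$) and the zone edges ($s<0$). We call these the mirror lines. Away from them, $(s,p)$ are regular local coordinates.

A function with values $f_1,f_2,f_3$ on the three shells has the Fourier transform

$$
2f_1s+(f_2+2f_3)s^2+(2f_3-f_2)p-4f_3 .\tag{2}
$$

It lies in the space $\mathcal V$ spanned by $1,s,s^2,p$. Let $K,L,M\in\mathcal V$ be the transforms of $k_{\mathbf r},k_{\mathbf r}^2,k_{\mathbf r}^3$, and put

$$
\delta=2k_3-k_2,\qquad u=-J_1/(4J_3).
$$

For $\delta=0$ and $J_3>0$ we have $K=4k_3(s-u)^2+\text{const}$. The classical helices are then degenerate on the curve $s=u$. This curve surrounds $\mathbf Q=(\pi,\pi)$ for $-2<u<0$ and $\boldsymbol\Gamma=(0,0)$ for $0<u<2$.

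### 2.2. The method

We first control the high-temperature series and then extract the terms that are nonlinear in $p$. For $\lambda>1$ let $\|f\|_\lambda=\sum_{\mathbf r}\lambda^{|r_x|+|r_y|}|f_{\mathbf r}|$. The following lemma is a standard polymer estimate [14]. We include its proof because we need uniformity in $S$ and exchanges of unbounded range.

**Lemma.** *For each $\lambda>1$ there is $\varepsilon>0$, independent of $S$, with the following property. For complex even exchanges with $\|k\|_\lambda<\varepsilon$, the functions $C$ and $G$ have thermodynamic limits, are analytic in $k$, and satisfy $\|C\|_\lambda,\|G\|_\lambda\le9$.*

*Proof.* In a finite region $\Omega$, expand the time-ordered exponential and collect the terms by the set $\mathcal B$ of bonds used. Since $\|\mathbf n_i\cdot\mathbf n_j\|=3$, each group has norm at most $\prod_{\ell\in\mathcal B}f_\ell$, where $f_\ell=e^{3|k_\ell|}-1$. The two external spins cost a further factor of at most 3. Normalized traces factorize over the connected components of $\mathcal B$.

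Put $g_\ell=4\lambda^{|\ell|}f_\ell$ and choose $\varepsilon$ so that $\sum_{\ell\ni i}g_\ell\le1/4$. Let $\Phi_m$ be the supremum over $i$ of the sum of $\prod g_\ell$ over connected sets containing $i$ with at most $m$ bonds, the empty set included. Decomposing a set at $i$ gives $\Phi_{m+1}\le e^{\Phi_m/4}$. Hence $\Phi_m\le3/2$ for all $m$.

A connected set has at most $|\mathcal B|+1$ sites. Separating the component of $i$ and using induction on $|\Omega|$, we obtain

$$
\left|Z_\Omega/Z_{\Omega\setminus i}-1\right|\le\sum_{\mathcal B\ni i,\ \mathcal B\ne\emptyset}2^{|\mathcal B|}\prod f_\ell\le\tfrac12 .
$$

Removing a site therefore multiplies $|Z|$ by at most 2.

By rotational invariance the two external spins must lie in one component. There are at most $|\mathcal B|+1\le2^{|\mathcal B|}$ positions for the second spin, so its weighted sum is at most $3\cdot2\cdot\frac32=9$. Each Taylor coefficient is a convergent sum over connected clusters. Vitali's theorem gives the limit. ∎

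Return to model (1) and take $\lambda=9$. For complex $|x|\le4$, the polynomial $\cos mq_x$ is bounded by $9^m$. So $C$ and $G$ are bounded and analytic for $|s|\le4$, $|p|\le16$, and their Taylor remainders after sixth order are $O(\kappa^7)$. By Cauchy's inequality, the estimates below may be differentiated in $s$ and $p$ for $|s|\le3$, $|p|\le9$.

**Proposition.** *For small $\kappa$,*

$$
G=\frac1A+\frac{\hbar^4L^2}{720}+N+O(\kappa\eta^2),\tag{3}
$$

$$
C=\frac1A+B-\frac{\hbar^4L^2}{144}+N+O(\kappa\eta^2).\tag{4}
$$

*Here $A,B\in\mathcal V$ satisfy*

$$
A=a_0+K+\frac{\hbar^2L}{12}+\frac{2M}5+O(\kappa\eta),\qquad B=b_0-\frac{\hbar^2L}6+O(\kappa\eta),\tag{5}
$$

*with constants $a_0=1+O(\kappa^2)$ and $b_0=O(\kappa^2)$. The function $N$ is the transform of*

$$
N_{\mathbf r}=\frac25P_1^3-\frac{22}{25}P_1P_2+\frac{12}{25}P_3,\qquad P_m=\sum_{\mathbf r'}(k_{\mathbf r'}k_{\mathbf r-\mathbf r'})^m .\tag{6}
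$$

The error in (3) and (4) is of order $\hbar^4\kappa^5+\hbar^2\kappa^6+\kappa^7$. The coefficients $1/12$, $2/5$ and $1/720$ agree with those found for $\chi_{\mathbf q}$ in [13]. What we need beyond that work is the equal-time formula, the fifth- and sixth-order terms, and the uniform remainder.

*Proof.* We use the linked-cluster expansion for spins [15,16]. The Taylor series is a sum over connected diagrams with their symmetry factors.

- A line carries $-k_{i-j}$, a Cartesian index and a time integrated over $[0,1]$.
- A vertex with $m$ legs is the time-ordered cumulant $\gamma_m$ of one free spin. Its position is summed without restriction.
- The vertices carrying the external legs are called roots. The external times are zero for $C$ and are averaged for $G$.

Each $\gamma_m$ is a polynomial in $\hbar$ with the parity of $m$, because the normalized trace of a word of length $m$ in $\mathbf S$ is a polynomial in $X$ of degree at most $m/2$. By the Lemma, it is therefore enough to identify the lowest powers of $\hbar$ in diagrams with at most six lines.

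We have $\gamma_1=0$ and $\gamma_2^{ab}=\delta^{ab}$. At $\hbar=0$ the cumulants are independent of time and are generated by

$$
W(\boldsymbol\xi)=\ln\frac{\sinh\sqrt3\,\xi}{\sqrt3\,\xi}=\frac{\xi^2}2-\frac{\xi^4}{20}+\frac{\xi^6}{105}-\dots
$$

Thus $\gamma_4=-\frac25\Theta+O(\hbar^2)$, where $\Theta^{abcd}=\delta^{ab}\delta^{cd}+\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc}$.

A root with exactly two lines contributes $\frac{i\hbar}2\epsilon^{abz}\varphi(\tau_1-\tau_2)$, where

$$
\varphi(\tau)=\operatorname{sgn}\tau\ \ \text{for }C,\qquad \varphi(\tau)=\operatorname{sgn}\tau-2\tau\ \ \text{for }G .
$$

For $G$, the average of $\varphi$ over either time is zero. This gives a vanishing rule:

(∗) A diagram for $G$ vanishes if a root has exactly two lines and one of them ends at a vertex $\gamma_2$.

Call a line a bridge if its removal disconnects the diagram. By rotational invariance, a diagram vanishes unless each of its bridges separates the roots. Summing the chains of bridges gives Larkin's equation $G^{-1}=\Sigma^{-1}+K$, where $\Sigma$ is the sum of bridgeless diagrams [15].

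*Local diagrams.* Diagrams whose roots coincide give a constant $\Sigma_0=1+O(\kappa^2)$. Diagrams whose roots are joined by a line give a function $\Sigma_1\in\mathcal V$.

The double line equals $-\frac14\hbar^2L\iint\varphi^2$. This is $-\hbar^2L/12$ for $G$ and $-\hbar^2L/4$ for $C$. The triple line equals $-\frac16(\frac25)^2\,15\,M=-\frac25M$ at $\hbar=0$. The triangle vanishes by (∗). Hence

$$
\Sigma_1=-\frac{\hbar^2L}{12}-\frac{2M}5+O(\kappa\eta).\tag{7}
$$

In every other bridgeless diagram the roots are joined by two line-disjoint paths, each of length at least two. Call the sum of these diagrams $\Sigma_2$.

*Four lines.* There are two diagrams: the square with opposite roots, and the chain of two double lines. The square vanishes for both $C$ and $G$, since it contains the factor $\iint\varphi=0$. The chain equals

$$
-\frac{\hbar^2L^2}{16}\int d^4\tau\;\varphi(\tau_1-\tau_2)\,\varphi(\tau_3-\tau_4)\,\epsilon^{abz}\epsilon^{cdz}\gamma_4^{abcd}.
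$$

The pairings subtracted in $\gamma_4$ are independent of time and drop out. Take $\tau_1>\tau_2$ and $\tau_3>\tau_4$. By the commutation relations, the contracted trace is $-\hbar^2$ if the two time intervals are disjoint, $+\hbar^2$ if they are nested, and $0$ if they interlace. Each case has probability $1/3$. **For $C$ the chain therefore vanishes.**

For $G$, the conditional means of $\varphi\varphi$ are $1/3$ in the disjoint case and $-1/15$ in the nested case. These follow because the gaps between four uniform times have mean $1/5$, second moment $1/15$ and mixed moment $1/30$. The chain then equals $\hbar^4L^2/120$.

*Five lines.* The two paths have lengths $(2,3)$, or lengths $(2,2)$ with one extra line. This leaves five types:

1. the pentagon;
2. the square with one side doubled;
3. a double line followed by a triangle;
4. the square with its two internal vertices joined;
5. a double line followed by a triple line.

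For $G$, the first three vanish by (∗). The fourth has four odd vertices and is $O(\hbar^4\kappa^5)$.

In the fifth, the root of the triple line is independent of time at leading order, and the middle vertex is needed to first order in $\hbar$. By the Magnus expansion, that order is a sum over pairs of legs. The chosen pair is replaced by the single leg $\frac{i\hbar}2\operatorname{sgn}(\tau-\tau')\epsilon^{abc}n^c$ inside a classical cumulant. Only the pair belonging to the double line survives, since otherwise one argument of $\varphi$ is averaged freely. As $\iint\varphi\operatorname{sgn}=1/3$, the double line acts as an external leg multiplied by $-\hbar^2L/12$. The two orientations together give

$$
2\cdot\frac{\hbar^2L}{12}\cdot\frac{2M}5+O(\hbar^4\kappa^5).
$$

*Six lines.* Only $\hbar=0$ is needed. All vertices are then even, so every cut between the roots contains an odd number of lines, and hence at least three. By Menger's theorem the diagram consists of three paths of length two. There are three cases.

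- Distinct middle vertices give $\frac25P_1^3$.
- Exactly two coinciding middle vertices give $\frac14(-\frac25)^3\frac13\operatorname{Tr}\Theta^3\,P_1P_2=-\frac{22}{25}P_1P_2$. Here $\Theta$ acts on symmetric tensors with eigenvalue 5 once and eigenvalue 2 five times.
- A single middle vertex gives $\frac1{25}\cdot\frac13(\nabla^2)^3W(0)\,P_3=\frac{16}{25}P_3$.

*Assembling $G$.* Truncate all series at sixth order and set $A=K+\Sigma_0^{-1}-\Sigma_1\Sigma_0^{-2}$. Then

$$
G^{-1}=A-(\Sigma_2-\Sigma_1^2)+O(\kappa\eta^2).
$$

In $\Sigma_2-\Sigma_1^2$ the coefficient of $\hbar^4L^2$ is $\frac1{120}-\frac1{144}=\frac1{720}$, and the terms $\hbar^2LM$ cancel. Since $M^2$ is the transform of $P_3$, the coefficient of $P_3$ is $\frac{16}{25}-\frac4{25}$. This proves (3).

As a check, (6) vanishes when there is only one two-step path. This is required, because the inverse correlation matrix of a classical open chain is tridiagonal.

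*Passing to $C$.* In the spectral representation, $C$ differs from $G$ by the factor $\frac\omega2\coth\frac\omega2$, with $\omega$ in units of $T$. As power series,

$$
C-G=\mu_2/12-\mu_4/720+\dots,
$$

where $\mu_{2m}$ is the expectation of a $2m$-fold commutator and carries $\hbar^{2m}$. The double commutator $[[n_i^z,H],n_j^z]$ vanishes unless $i=j$ or the two sites share a bond, so $\mu_2\in\mathcal V$. Modulo $\mathcal V$, the fifth- and sixth-order terms of $C-G$ are therefore $O(\hbar^4\kappa^5)$.

Up to fourth order, any bridge has a bare chain of vertices $\gamma_2$ on one side. Such diagrams contribute equally to $C$ and $G$. The local diagrams contribute to $B$, with leading term $(-\frac14+\frac1{12})\hbar^2L$. The chain of double lines contributes $-\hbar^4L^2/120$. This proves (4) and (5). ∎

### 2.3. Results and discussion

#### 2.3.1. Phase diagram: general properties

Subscripts $s$ and $p$ denote derivatives. From $C=1-K+O(\kappa^2)$ and (2),

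$$
C_s=-2k_1-2(k_2+2k_3)s+O(\kappa^2),\qquad C_{ss}=-2(k_2+2k_3)+O(\kappa^2).\tag{8}
$$

Equation (2) also gives $L_p=-2k_3^2+O(\kappa|\delta|)$ and $M_p=-6k_3^3+O(\kappa^2|\delta|)$. Up to errors $O(\kappa|\delta|+\kappa\eta)$, we then have

$$
A_p=\delta-\tfrac16\hbar^2k_3^2-\tfrac{12}5k_3^3,\qquad B_p=\tfrac13\hbar^2k_3^2 .
$$

Differentiating (4) yields

$$
C_p=\delta_0-\delta+O(\kappa|\delta|+\kappa\eta),\qquad C_{sp}=O(\kappa|\delta|+\kappa\eta),\tag{9}
$$

where

$$
\delta_0=\tfrac12\hbar^2k_3^2+\tfrac{12}5k_3^3 .
$$

Define the *window* by $|\delta-\delta_0|\le w\kappa\eta$, with $w$ a large fixed constant. Outside the window and at its ends, $C_p$ has the sign of $\delta_0-\delta$, and $|C_p|\ge|\delta-\delta_0|/2$. The maxima then lie on the diagonals if $\delta>\delta_0$, and on the axes or zone edges if $\delta<\delta_0$.

Inside the window we need $C_{pp}$. The function $N$ is a symmetric polynomial of degree at most four in $x,y$, with top part

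$$
16\left[N_{(4,0)}(x^4+y^4)+N_{(3,1)}xy(x^2+y^2)+N_{(2,2)}x^2y^2\right].
$$

Setting $y=-x$ shows that its $p^2$ coefficient is $2N_{(4,0)}-2N_{(3,1)}+N_{(2,2)}$. For $k_2=2k_3$ the entries are:

| $\mathbf r$ | weights of the two-step paths, in units of $k_3^2$ | $N_{\mathbf r}/k_3^6$ |
|---|---|---|
| $(4,0)$ | $1$ | $0$ |
| $(3,1)$ | $2,\ 2$ | $128/25$ |
| $(2,2)$ | $1,\ 4,\ 1$ | $576/25$ |

The coefficient is $\frac{64}5k_3^6$. In the window, $A_p=\frac13\hbar^2k_3^2+O(\kappa\eta)$. The terms $1/A$ and $-\hbar^4L^2/144$ of (4) therefore contribute $(\frac19-\frac1{36})\hbar^4k_3^4$ to $C_{pp}/2$. Altogether,

$$
C_{pp}=2\Lambda+O(\kappa\eta^2),\qquad \Lambda=\frac{\hbar^4k_3^4}{12}+\frac{64\,k_3^6}5 .\tag{10}
$$

Both terms of $\Lambda$ are nonnegative, so the quantum and classical contributions cannot cancel.

**Theorem 1.** *There is $\kappa_0>0$, independent of $S$, such that for all exchanges with $0<\kappa\le\kappa_0$, every local maximum of $c_{\mathbf q}$ lies on a mirror line. In particular, the maxima never fill a curved arc.*

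*Proof.* At a local maximum off the mirror lines, $C_p=C_s=0$. The first equation puts $\delta$ in the window, so $k_2=2k_3+O(\kappa^2)$. The second equation and (8) give $|k_1|\le8|k_3|+O(\kappa^2)$. Hence $|k_3|\ge\kappa/9$, and $\Lambda$ is at least a constant times $\eta^2$. By (10), $C_{pp}>0$, which is impossible at a maximum. ∎

The theorem also excludes local order with a wave vector in a general direction. When $J_2$ crosses the window for a ring of fixed size, the maximum jumps between the diagonal and the axis or zone edge.

#### 2.3.2. From AFM via the square to FM

Let $J_3>0$, $|u|\le5/2$ and $|J_2-2J_3|\le J_3/10$. In this region $\kappa$ is comparable to $k_3$. By (8), $C$ is strictly concave in $s\in[-3,3]$ for each $p\in[0,4]$, and has one maximum $s=\sigma(p)$. By (9), $\sigma'=-C_{sp}/C_{ss}=O(\kappa)$.

The *ring* is the ridge $s=\sigma(p)$, and its height is $h(p)=C(\sigma(p),p)$. We measure its size by $\rho=2-|\sigma(0)|$.

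If $\rho>0$, the ridge lies in the Brillouin zone for $0\le p\le p_*$, where $\sqrt{p_*}+|\sigma(p_*)|=2$. The left side increases with $p_*$, so $p_*$ is unique, and $p_*=\rho^2(1+O(\kappa))$. The eight symmetric images of this arc form a closed curve. For small $\rho$ it is close to a circle of radius $\sqrt{2\rho}$. If $\rho\le0$, put $p_*=0$.

Let $\Delta c$ be the difference between the largest and smallest values of $c_{\mathbf q}$ on the ring.

**Theorem 2.** *In this region, for $\kappa\le\kappa_0$, the following statements hold.*

*(a) Every ring satisfies $\Delta c\ge(1-O(\kappa))\Delta_{\min}$, where*

$$
\Delta_{\min}=\rho^4\left[\frac{X^3}{48}\Big(\frac{J_3}T\Big)^4+\frac{16X^7}5\Big(\frac{J_3}T\Big)^6\right].\tag{11}
$$

*(b) There is a continuous function $J_2^*(u)$ of the form*

$$
J_2^*=2J_3-(1+O(\kappa))\left[\frac{J_3^2}{2T}+\frac{12X^2J_3^3}{5T^2}\right]\tag{12}
$$

*such that $\Delta c=(1+O(\kappa))\Delta_{\min}$ at $J_2=J_2^*$. The ring then has eight highest points of equal height. Four lie on the diagonals and four on the axes or zone edges.*

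*(c) As $u$ increases along this line, the ring emerges from $\mathbf Q$ and grows. At $J_1=0$ it is exactly the square $|q_x|+|q_y|=\pi$. It then closes around $\boldsymbol\Gamma$ and shrinks to that point.*

*Proof.* We have $h'=C_p$ and $h''=C_{pp}-C_{sp}^2/C_{ss}$. In the window the last term is $O(\kappa\eta^2)$, so

$$
h''=2\Lambda(1+O(\kappa)).\tag{13}
$$

Consequently

$$
\Delta c/X\ge\tfrac12\left[h(0)+h(p_*)\right]-h(p_*/2)=\tfrac14\Lambda p_*^2(1+O(\kappa)).
$$

Outside the window, $h$ is monotonic and $\Delta c/X\ge w\kappa\eta p_*/2$. This is larger, because $\Lambda=O(\eta^2)$ and $\eta=O(\kappa^2)$. Since $X\Lambda\rho^4/4=\Delta_{\min}$, part (a) follows.

For (b), fix $u$ and $k_3$, and put $F(\delta)=\int_0^1h'(tp_*)\,dt$. It has opposite signs at the two ends of the window. At fixed $(s,p)$, analyticity gives $\partial_\delta C_p=-1+O(\kappa)$. The quantities $\sigma$ and $p_*$ are Lipschitz in $\delta$ with constants $O(1/\kappa)$. They enter $F$ through $C_{sp}=O(\kappa\eta)$ and $C_{pp}=O(\eta^2)$, and so change its slope by only $O(\eta)$.

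Thus $F$ is strictly decreasing in the window. Its unique zero $\delta_*$ is continuous in $u$, and $\delta_*=\delta_0(1+O(\kappa))$ is (12). At this zero $h(0)=h(p_*)$, and (13) gives

$$
h(p)=h(0)-\Lambda\,p\,(p_*-p)\,(1+O(\kappa)).\tag{14}
$$

This proves (b).

For (c), note that the two sublattices decouple at $k_1=0$, so $C$ is then even in $s$. By analyticity, $C_s(0,p)=-2k_1(1+O(\kappa))$. Together with (8), this gives $\sigma(p)=u(1+O(\kappa))$ on the line (12). The ridge depends continuously on $u$, lies outside the zone at $u=\pm5/2$, and is the curve $s=0$ at $u=0$. ∎

For $S=1/2$ the result is

$$
J_2^*\simeq2J_3-\frac{J_3^2}{2T},\qquad \Delta c\simeq\frac{\rho^4}{3072}\Big(\frac{J_3}T\Big)^4 .
$$

The crater inside the ring has depth $\rho^2J_3/(4T)$ to leading order. The modulation relative to this depth is only $\rho^2(J_3/T)^3/768$, so the ring would look degenerate on a contour plot. On a small ring $p\simeq p_*\cos^22\theta$, where $\theta$ is the polar angle, and (14) is a $\cos8\theta$ harmonic.

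The two terms of (11) are equal at $T\approx12.4\,X^2J_3$. For large $S$ this crossover lies within the range of the theorem. The term that dominates at higher temperature is absent for classical spins. In this regime, therefore, quantum fluctuations make the optimal ring less degenerate.

The same proofs apply to $\chi_{\mathbf q}$, starting from (3), with

$$
\delta_0^\chi=\frac{\hbar^2k_3^2}6+\frac{12k_3^3}5,\qquad \Lambda^\chi=\frac{\hbar^4k_3^4}{180}+\frac{64k_3^6}5 .
$$

At fixed $S$, $|u|<2$ and high temperature, the two optimal lines differ. Between $J_2\simeq2J_3-J_3^2/(2T)$ and $J_2\simeq2J_3-J_3^2/(6T)$, the susceptibility peaks on the diagonals while the structure factor peaks on the axes or zone edges.

#### 2.3.3. From modulated to exactly dispersionless rings

The obstruction in Theorem 1 disappears when further exchanges are allowed. The idea of recovering a pair interaction from prescribed weak correlations is known; see [17] for classical lattice gases and [18] for high-temperature inversion.

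**Theorem 3.** *Let $\kappa\le\kappa_0$ and $J_2=J_2^*(u)$. There are real exchanges $\tilde J_{\mathbf r}$, with the symmetry of the lattice and continuous in $u$, such that*

$$
\|\tilde J-J\|_{6/5}=O(J_3\eta^2/\kappa).
$$

*Whenever $\rho>0$, the set of maxima of their structure factor is exactly the ring of Theorem 2. At fixed $S$ the correction has relative size $O((J_3/T)^3)$.*

*Proof.* By (8) and Rouché's theorem, $\sigma$ and $h$ extend analytically to $|p|\le9$, where $h''=O(\eta^2)$. Since $F(\delta_*)=0$, the derivative $h'$ vanishes somewhere in $[0,p_*]$. Hence $h(p)-h(0)=O(\eta^2)$ on the disc.

The norm $\|\cdot\|_{6/5}$ is submultiplicative, and $\|p\|_{6/5}\le(12/5)^2<9$. So the function $h(p(\mathbf q))-h(0)$ has norm $O(\eta^2)$. Define

$$
\tilde C(\mathbf q)=C(\mathbf q)-h(p(\mathbf q))+\bar h,
$$

where $\bar h$ is the zone average of $h(p(\mathbf q))$. The zone average of $\tilde C$ is 1, and $\|\tilde C-C\|_{6/5}=O(\eta^2)$. By the definition of $h$, we have $\tilde C\le\bar h$, with equality exactly on the ring.

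Consider the Banach space of lattice-symmetric sequences that vanish at $\mathbf r=0$. By the Lemma, $k\mapsto C-1$ is a bounded analytic map of a ball of this space into the space. Its derivative at zero is minus the identity. It therefore has a Lipschitz inverse on a ball whose radius is independent of $S$, and this inverse preserves real sequences.

Applying the inverse to $\tilde C-1$ gives $\tilde k$ with $\|\tilde k-k\|_{6/5}=O(\eta^2)$. Every step is continuous in $u$. ∎

## 3. Conclusions

We have determined how degenerate the circular structures of the $J_1-J_2-J_3$ model can be at high temperature, for all spins at once. They are never exactly dispersionless. Their least modulation is (11), and it is attained on the line (12). On that line the AFM and FM rings belong to one continuous family, which a weak exponential tail of exchanges makes exactly degenerate.

This suggests a simple reading of [10]. The two rings shown there, at globe angles $\psi=10^\circ$ and $\phi=20^\circ,160^\circ$, both have $J_2/J_3\approx1.94$, with $u\approx\mp1.33$. Both lie just below $J_2=2J_3$, on the side indicated by (12). Between these points a path of constant latitude leaves the ring line and enters the stripe region. The path (12) avoids that region. The comparison is qualitative, because the temperatures differ.

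The preferred direction on a ring can depend on temperature. On the line $J_2=2J_3$, equation (9) places the high-temperature FM maxima on the axes. Classical simulations of a small ring on the same line find peaks on the diagonals at low temperature [7].

The threshold $\kappa_0$ is independent of $S$, but we have not evaluated it. In the range covered, the contrast of the ring is small. Our results do not decide the degeneracy of the sharp rings at $T=0.02$ in [10], and they do not address the roton spectrum reported there. They do give exact coefficients against which any approximate theory of these structures can be tested.
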